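\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Valuated root data via minimal cuts]{Valuated root data of quasi-reductive groups \\ via minimal cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solleveld showed that the root datum of a quasi-reductive group over a non-archimedean local field has a prolonged valuation. We give a direct proof, which needs neither the classification of pseudo-reductive groups nor the corresponding theorem for reductive groups.

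The ultrametric inequality comes from minimal cuts in flag varieties of rank one. The commutator estimates and the prolongation come from Cauchy's inequality for polynomials in one variable.

As applications we recover the affine building, the usual decompositions and uniform admissibility.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A smooth connected affine group $\mc G$ over a field $F$ is called quasi-reductive if it has no nontrivial $F$-split unipotent normal subgroup. Reductive and pseudo-reductive groups are examples. By the theory of Borel and Tits, worked out in \cite[Appendix C.2]{CGP}, the root subgroups of $G = \mc G(F)$ form a generating root datum. When $F$ is a non-archimedean local field, the geometry and the harmonic analysis of $G$ rest on the following theorem of Solleveld \cite[Theorem 1]{Sol}.

\begin{thmintro}\label{thm:A} \textup{(see Theorems \ref{thm:val} and \ref{thm:prol})} \\
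Let $\mc G$ be a quasi-reductive group over a non-archimedean local field $F$. The generating root datum of $\mc G(F)$ admits a prolonged valuation, as defined in \cite{BrTi1}.
\end{thmintro}

For reductive groups the existence of a valuation is the main theorem of \cite{BrTi2}; see \cite{Pra2} for another approach to the descent involved. Solleveld reduces Theorem \ref{thm:A} to that case. He uses the classification of pseudo-reductive groups from \cite{CGP}, including the exotic and non-reduced groups in characteristics 2 and 3, and for the prolongation he appeals to \cite{ScSt} and to the smooth models of \cite{Yu}. Louren\c{c}o \cite{Lou} later constructed the valuation canonically, over more general fields. He treats quasi-split groups with the classification, builds parahoric group schemes, and descends from the maximal unramified extension.

Our proof does without all of this. It relies on the structure theory of Borel and Tits and on the axiomatic theory of \cite{BrTi1}. It is the same for all root systems and all characteristics, and it proves the reductive case along the way. It does need local compactness, and it does not produce integral models.

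As in \cite[\S 1.4]{Tit}, the valuation $\phi_\alpha(u)$ of a root element $u$ has to be the position of the wall of an associated reflection. With this definition only two of the axioms are in doubt. We settle them, and the prolongation, in three steps.
\begin{itemize}
\item The flag variety $X$ of a group of rank one has an invariant measure $\mu$ on pairs of points. Sets $A \subset X$ that minimize $\mu(A \times A^c)$ cannot cross. This forces them to be subgroups, and it gives the ultrametric inequality for $\phi_\alpha$.
\item An induction and a count modulo a large prime show that $F$ has an algebraic extension with dense value group over which the rank of $\mc G$ is unchanged.
\item Over that extension, a bound on the values of a polynomial is a bound on its coefficients. This yields both the commutator axiom and the prolongation.
\end{itemize}

The uncrossing of minimal cuts is borrowed from the proofs of Stallings' theorem by Dunwoody \cite{Dun} and Kr\"on \cite{Kro}. Theorems of Stallings type were used in \cite{CCMT,CaDr} to make locally compact hyperbolic groups act on trees. Our measure $\mu$ has full support, so the uncrossing inequality is strict and no tree has to be constructed. The count in the second step was suggested by Serre's invariant of compact $p$-adic manifolds \cite{Ser}.

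To show that nothing more is needed for the applications in \cite[Theorems 2--6]{Sol}, we conclude by deriving the next result with standard arguments.

\begin{thmintro}\label{thm:B} \textup{(see Theorems \ref{thm:dec} and \ref{thm:adm})} \\
The extended affine building of $G$ is a universal proper $G$-space. There are Iwasawa and Cartan decompositions of $G$, and arbitrarily small compact open subgroups with an Iwahori decomposition. The irreducible smooth or unitary representations of $G$ are uniformly admissible, and $G$ has type I.
\end{thmintro}

\section{Notations and preliminaries}

Throughout, $F$ is a non-archimedean local field with valuation $\omega$, uniformizer $\varpi$ and residual characteristic $p$. We extend $\omega$ to algebraic extensions and write $|t| = e^{-\omega(t)}$. We fix a quasi-reductive $F$-group $\mc G$ and an embedding $\mc G \subset GL_n$. Groups of $F$-points are denoted by the corresponding roman letters.

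\subsection{The root datum} \

Let $\mc S$ be a maximal $F$-split torus of $\mc G$, with centralizer $\mc Z$ and normalizer $\mc N$. We call $\dim \mc S$ the rank of $\mc G$ over $F$. We use the following general facts from \cite[\S 1.1, \S 1.2, \S 2.1, \S B.3 and \S C.2]{CGP}.
\begin{itemize}
\item Quasi-reductivity passes to centralizers of tori and is preserved by separable field extensions.
\item The nonzero weights of $\mc S$ in $\mathrm{Lie}(\mc G)$ form a root system $\Phi$, with Weyl group $W = N/Z$. Let $\mc U_\alpha$ be the root subgroup for $\alpha \in \Phi$, and let $M_\alpha \subset N$ be the coset of the reflection $s_\alpha$. Then $(Z,(U_\alpha,M_\alpha)_{\alpha \in \Phi})$ is a generating root datum of $G$ \cite[C.2.28]{CGP}. We put $\mc U_{2\alpha} = 1$ if $2\alpha \notin \Phi$.
\item A cocharacter $\lambda$ of $\mc S$ that is orthogonal to no root determines positive roots $\Phi^+$ and unipotent groups $\mc U^\pm$. Multiplication $\mc U^- \times \mc Z \times \mc U^+ \to \mc G$ is an open immersion.
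\item All maximal $F$-split tori are $G$-conjugate. The group $\mc Z \mc U^+$ is a minimal pseudo-parabolic $F$-subgroup, and conjugation identifies $G / Z U^+$ with the set of all such subgroups.
\end{itemize}
For $u \in U_\alpha \setminus \{1\}$ there are unique $u',u'' \in U_{-\alpha}$ with $m(u) := u' u u'' \in M_\alpha$, and they are nontrivial \cite[6.1.2]{BrTi1}. For $m = m(u)$ we have
\begin{equation}\label{eq:m}
m = (m u'' m^{-1}) \, u' u = u u'' \, (m^{-1} u' m), \quad \text{so} \quad m(u') = m(u'') = m .
\end{equation}
Also $m(u^{-1}) = m^{-1}$.

The coroot $\alpha^\vee$ contracts $\mc U_\alpha$, so it grades $F[\mc U_\alpha]$ positively. Lift a basis of weight vectors of the cotangent space at 1 to $\mc S$-weight vectors in $F[\mc U_\alpha]$. These generate by the graded Nakayama lemma, and they are algebraically independent by smoothness. We obtain vector coordinates $(x,y)$ on $\mc U_\alpha$, of weights $\alpha$ and $2\alpha$, with $\mc U_{2\alpha} = \{x = 0\}$. By homogeneity the group law is
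\begin{equation}\label{eq:law}
(x,y)(x',y') = (x+x', \, y+y'+b(x,x')), \qquad b \text{ bilinear}.
\end{equation}
The dilations $t \cdot (x,y) = (tx,t^2 y)$ satisfy $s u s^{-1} = \alpha(s) \cdot u$ for $s \in \mc S$. Degrees of polynomials on $\mc U_\alpha$ always refer to these dilations.

Let $\mc S_1 \subset \mc S$ be a subtorus. By taking determinants on its weight spaces in $F^n$ we see that
\begin{equation}\label{eq:char}
\text{the $F$-rational characters of } Z_{\mc G}(\mc S_1) \text{ span } X^*(\mc S_1) \otimes \R .
\end{equation}
An $F$-rational character of $\mc Z$ that is trivial on $\mc S$ is trivial on a maximal $F$-torus, hence trivial. So there is a unique homomorphism
\[
\nu : Z \to V := X_*(\mc S) \otimes \R \quad \text{with} \quad \inp{\chi}{\nu(z)} = -\omega(\chi(z))
\]
for all $F$-rational characters $\chi$ of $\mc Z$. Its image is a lattice, in which $\nu(S)$ has finite index. Its kernel $H$ is open in $Z$.

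The next lemma is known, compare \cite[Proposition A.5.7]{Con}. We include a proof in the spirit of \cite{Pra1}, to make clear that no classification is involved.

\begin{lem}\label{lem:H}
$H$ is compact. Hence it is the unique maximal compact subgroup of $Z$, and $Z/S$ is compact.
\end{lem}
\begin{proof}
Let $h \in H$ and let $\mc T$ be the maximal torus in the Zariski closure of $h^\Z$. It contains the semisimple part $t$ of some power $h^j$. The map $\chi \mapsto \omega(\chi(t))$ is a Galois invariant element of $X_*(\mc T) \otimes \Q$. Since $\mc S$ contains every $F$-split torus of $\mc Z$, this element lies in $V$, where it equals $-\nu(h^j) = 0$. Thus all eigenvalues of $h$ have absolute value 1.

Consider a simple subquotient of the $H$-module $F^n$. The limits of operators $t_i h_i$ on it, with $h_i \in H$ and $t_i \to 0$ in $F$, form a semigroup of nilpotent operators. Their common kernel is $H$-stable, and it is nonzero by Levitzki's theorem. So all these limits vanish, which means that $H$ acts boundedly.

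Let $\rho$ be the sum of the composition factors. As $H$ is Zariski dense in $\mc Z$, this is an algebraic representation of $\mc Z$. Orbits of algebraic actions over $F$ are locally closed \cite[6.15]{BeZe}, so $\rho(Z)$ is closed and $Z \to \rho(Z)$ is open. Hence $\rho(H)$ is closed and bounded. The identity component of the Zariski closure of $\ker (\rho|_Z)$ is a normal unipotent subgroup of $\mc Z$, so it is $F$-wound. Therefore $\ker(\rho|_Z)$ is compact \cite[Th\'eor\`eme VI.1]{Oes}, and so is $H$.
\end{proof}

\subsection{The candidate for the valuation} \

Since $H^2(W,V) = 0$, the action of $Z$ on $V$ by the translations $\nu(z)$ extends to an affine action of $N$ that lifts the linear action of $W$. For $u \in U_\alpha \setminus \{1\}$ the element $m(u)$ acts as $x \mapsto s_\alpha x + v$ for some $v$, so $\nu(m(u)^2) = v + s_\alpha v \in \ker \alpha$. Let $\mc S_\alpha$ be the largest subtorus of $\mc S$ killed by $\alpha$. All characters of $Z_{\mc G}(\mc S_\alpha)$ are trivial on $m(u)$, because it is a product of unipotent elements. By \eqref{eq:char} we get $v + s_\alpha v = 0$. Hence $m(u)$ is a reflection, and we can define $\phi_\alpha(u) \in \R$ by
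\begin{equation}\label{eq:phi}
m(u) x = x - \big( \alpha(x) + \phi_\alpha(u) \big) \alpha^\vee \qquad x \in V.
\end{equation}
Put $\phi_\alpha(1) = \infty$ and $U_{\alpha,r} = \phi_\alpha^{-1}([r,\infty])$. According to \cite[6.2.1]{BrTi1}, the family $\phi = (\phi_\alpha)$ is a valuation if the following hold.
\begin{itemize}
\item[(V0)] $\phi_\alpha$ takes at least three values.
\item[(V1)] Every $U_{\alpha,r}$ is a group, and $U_{\alpha,\infty} = \{1\}$.
\item[(V2)] For $m \in M_\alpha$, the function $\phi_{-\alpha}(u) - \phi_\alpha(m u m^{-1})$ is constant on $U_{-\alpha} \setminus \{1\}$.
\item[(V3)] If $\beta \notin -\R_{>0} \alpha$, then $[U_{\alpha,r},U_{\beta,s}]$ lies in the group generated by the $U_{i\alpha + j\beta, ir+js}$ with $i,j \in \Z_{>0}$ and $i\alpha + j\beta \in \Phi$.
\item[(V4)] $\phi_{2\alpha} = 2\phi_\alpha$ on $U_{2\alpha}$, whenever $2\alpha \in \Phi$.
\item[(V5)] $\phi_{-\alpha}(u') = \phi_{-\alpha}(u'') = -\phi_\alpha(u)$ for $u \in U_\alpha \setminus \{1\}$.
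\end{itemize}
Moving the origin of $V$ to $x$ adds $\alpha(x)$ to $\phi_\alpha$, which does not affect these conditions.

We will compute $\phi$ with one polynomial $f$ on $GL_n$. Take $\lambda$ and $\Phi^+$ as above, and write matrices in blocks according to the weights of $\lambda$ on $F^n$, in decreasing order. Let $f$ be the product of the leading principal block minors. Then $\{f \neq 0\}$ is the open cell of $GL_n$ on which block Gauss decomposition is defined. The restriction $\chi = f|_{\mc Z}$ is a character, and
\begin{equation}\label{eq:f}
f(v z g z_1 u) = \chi(z) f(g) \chi(z_1) \qquad v \in \mc U^-, \; z,z_1 \in \mc Z, \; u \in \mc U^+ .
\end{equation}
On $\mc S$, the character $\chi$ is a combination of the weights of $F^n$ (listed with multiplicity), with coefficients that increase strictly with the pairing against $\lambda$. Grouping each weight with its image under $s_\alpha$, we find that $d_\alpha := \inp{\chi}{\alpha^\vee} > 0$ for $\alpha \in \Phi^+$.

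\begin{lem}\label{lem:phi}
\enuma{
\item \textup{(V0), (V2), (V4)} and \textup{(V5)} hold. Moreover $\phi_\alpha(u^{-1}) = \phi_\alpha(u)$, and $\phi_\alpha(z u z^{-1}) = \phi_\alpha(u) - \alpha(\nu(z))$ for $z \in Z$.
\item For $\alpha \in \Phi^+$ and $u,u_0 \in U_{-\alpha} \setminus \{1\}$,
\[
\omega \big( f(m(u_0)^{-1} u) \big) = d_\alpha \big( \phi_{-\alpha}(u) - \phi_{-\alpha}(u_0) \big) .
\]
\item For every $\alpha \in \Phi$, the finite values of $\phi_\alpha$ lie in an arithmetic progression, and $\phi_\alpha(t \cdot u) = \omega(t) + \phi_\alpha(u)$. The sets $U_{\alpha,r}$ with $r \in \R$ are compact and open, and they form a neighborhood basis of 1 in $U_\alpha$.
}
\end{lem}
\begin{proof}
(a) For $g \in N$ we have $m(g u g^{-1}) = g \, m(u) g^{-1}$, so $g$ maps the wall $\alpha + \phi_\alpha(u) = 0$ to the wall for $g u g^{-1}$. This gives (V2) and the last formula, and hence (V0). The rest follows from \eqref{eq:m} and the uniqueness of $m(u)$.\\
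(b) We have $m(u_0)^{-1} u \in U_{-\alpha} \, z \, U_\alpha$ with $z = m(u_0)^{-1} m(u)$. By \eqref{eq:phi}, $\nu(z) = (\phi_{-\alpha}(u_0) - \phi_{-\alpha}(u)) \alpha^\vee$. Now apply \eqref{eq:f}.\\
(c) By \eqref{eq:f} the polynomial $u \mapsto f(m(u_0)^{-1} u)$ on $\mc U_{-\alpha}$ is homogeneous of degree $d_\alpha$. As $\Phi^+$ is arbitrary, this proves the first two claims for all roots, and $\phi_\alpha$ is locally constant away from 1. The function $\phi_\alpha(x,y) - \min \{ \omega(x), \omega(y)/2 \}$ on $U_\alpha \setminus \{1\}$ is then locally constant and invariant under dilations. So it is bounded.
\end{proof}

\subsection{The building of a valuation} \

We recall what \cite{BrTi1} provides once the axioms are known. Write $V = \R\Phi^\vee \oplus V_0$, where $V_0 = \bigcap_\alpha \ker \alpha$. By \eqref{eq:char} the $F$-rational characters of $\mc G$ define a homomorphism from $G$ onto a lattice in $V_0$, which extends the $V_0$-component of $\nu$. In this way $G$ acts on $V_0$ by translations.

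\begin{thm}\label{thm:BT} \textup{\cite[\S 2.5, \S 3.2, \S 6.5, 7.1.8, \S 7.3, \S 7.4]{BrTi1}} \\
Suppose that $\phi$ is a valuation.
\enuma{
\item $G$ contains a double Tits system, and it acts by polysimplicial isometries on the associated thick affine building $\mc{BT}$. This is a complete CAT(0) space, so every group of isometries with a bounded orbit has a fixed point.
\item The extended building $\mc B = \mc{BT} \times V_0$ contains the $N$-space $V$ as an apartment, and $\mc B = G \cdot V$. If $g \in G$ maps two points of $V$ into $V$, then it acts on their images in $\mc{BT}$ as an element of $N$.
\item The stabilizer of $x \in V$ is $G_x = U_x^+ U_x^- N_x$, where $U_x^\pm$ is the product of the $U_{\alpha,-\alpha(x)}$ over the nondivisible $\alpha \in \pm \Phi^+$.
\item $G = G_x N U^+ = G_x N G_y$ for all $x,y \in V$.
}
\end{thm}

By part (c) and Lemmas \ref{lem:H} and \ref{lem:phi}.c, every $G_x$ is compact and open.

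The building is canonical, as in \cite[\S 2.1]{Tit}. Indeed, $H^0$ and $H^1$ of $W$ in $V/V_0$ vanish, so the affine $N$-space $V/V_0$ is unique up to unique isomorphism. This space determines $\phi$ by \eqref{eq:phi}, and all choices of $\mc S$ are conjugate. We use the metric given by the quadratic form $\sum_\alpha \alpha^2$. Then automorphisms of the pair $(F,\mc G)$, in particular Galois automorphisms, act isometrically on $\mc{BT}$ by transport of structure.

\section{Groups of rank one}

In this section we prove (V1). By (V4) it suffices to consider a nondivisible root $\alpha$. We abbreviate $U = U_\alpha$, $\bar U = U_{-\alpha}$ and $L = Z_{\mc G}(\mc S_\alpha)(F)$.

\subsection{Minimal cuts} \

By the Bruhat decomposition, $X = L/ZU$ consists of the point $\infty = ZU$ and the free $U$-orbit of $o = M_\alpha U$. Identifying $u$ with $uo$, we regard $X$ as the one point compactification of $U$. Then $U$ acts by left translations, $Z$ acts by conjugation, $\bar U$ fixes $o$, and $M_\alpha$ exchanges $o$ and $\infty$. Applying $m(u) = u'uu''$ to $o$ and to $\infty$ gives
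\begin{equation}\label{eq:pts}
u'^{-1} \infty = u , \qquad u'' \infty = u^{-1} .
\end{equation}
The bijection $\bar U \setminus \{1\} \to U \setminus \{1\}, \; v \mapsto v \infty = v'^{-1}$ has inverse $u \mapsto u'^{-1}$. Both maps are analytic, since they are given by coordinates on a translate of an open cell. By (V5) they change the sign of $\phi$. Hence $L$ acts on $X$ by homeomorphisms that preserve the null sets for the Haar measure of $U$.

The group $Z$ is unimodular, because $Z/S$ is compact. So is $L$: its modular function is trivial on the center, on $U$ and $\bar U$ (which are unions of compact subgroups) and on $\alpha^\vee(t)$ (which is conjugate to its inverse). Therefore the space $L/Z$ of ordered pairs of distinct points of $X$ carries an $L$-invariant Radon measure $\mu$. As it is unique up to a scalar, it is invariant under the flip $(x,y) \mapsto (y,x)$.

On the open cell $U \bar U Z$, whose complement is null, the Haar measure of $L$ is $du \, dv \, dz$. The coset $uvZ$ corresponds to the pair $(u, u(v\infty))$. Hence
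\[
d\mu = \kappa(x^{-1} y) \, dx \, dy \qquad x,y \in U,
\]
where $\kappa$ is the absolute value of a Jacobian. In particular it is positive and locally constant on $U \setminus \{1\}$.

Put $s = \alpha^\vee(\varpi)$. By \eqref{eq:law} there is a compact open subgroup $B_0 \subset U$ such that the groups $B_i = s^i B_0 s^{-i} \; (i \in \Z)$ decrease. We normalize the Haar measure so that $B_i$ has volume $Q^{-i}$, where $Q = [B_0:B_1] > 1$. A coset $x B_i$ is called a ball of level $i$. The $s$-invariance of $\mu$ says that $\kappa(s u s^{-1}) = Q^2 \kappa(u)$. So there is a constant $C$ with
\begin{equation}\label{eq:kappa}
C^{-1} Q^{2i} \leq \kappa \leq C Q^{2i} \quad \text{on } B_i \setminus B_{i+1}, \text{ for all } i \in \Z .
\end{equation}

A \emph{cut} is a measurable set $A \subset X$ such that neither $A$ nor its complement $A^c$ is null. We call it \emph{minimal} if
\[
c(A) := \mu(A \times A^c)
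\]
equals the infimum $c_0$ over all cuts. The collection of minimal cuts is stable under $L$ and under complements.

\begin{prop}\label{prop:cut}
\enuma{
\item $c_0$ is finite and minimal cuts exist.
\item Let $A,A'$ be minimal cuts such that neither $A \cap A'$ nor $A^c \cap A'^c$ is null. Up to null sets, one of them contains the other. If moreover $A' = gA$ with $g \in U \cup \bar U$, then they are equal up to null sets.
\item Every minimal cut agrees almost everywhere with a unique open and closed subset of $X$.
}
\end{prop}
\begin{proof}
(a) By \eqref{eq:kappa}, $c(B_0) \leq C \sum_{i<0} Q^i < \infty$. Choose cuts $A_j$ with $c(A_j) \to c_0$. By Lebesgue's density theorem, $A_j$ has density $>1/2$ in some ball and $<1/2$ in another. Any two balls lie in a common one. Hence there is a ball $B$, with a subball of the next level, such that $1/2$ lies between the densities of $A_j$ in these two balls. The density in $B$ then lies in $[\frac{1}{2Q}, 1 - \frac{1}{2Q}]$. After moving $A_j$ by an element of $U s^\Z$ we may assume that $B = B_0$.

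Pass to a subsequence such that the indicator functions of the $A_j$ have a weak-$*$ limit $\theta \in L^\infty(U)$. Then $0 \leq \theta \leq 1$ and $0 < \int_{B_0} \theta < 1$. The complement of the diagonal in $U \times U$ is a countable disjoint union of products of two balls, on each of which the density of $\mu$ is constant. By Fatou's lemma for sums,
\[
\int \theta(x) (1 - \theta(y)) \, d\mu(x,y) \leq c_0 .
\]
Let $\theta_i$ be obtained by averaging $\theta$ over each ball of level $i$. We restrict the last integral to pairs that lie in one such ball. With \eqref{eq:kappa} this gives
\[
C^{-1} Q^i \int_U \theta_i (1 - \theta_i) \leq c_0 .
\]
As $i \to \infty$ we have $\theta_i \to \theta$ almost everywhere, so $\theta(1-\theta) = 0$ almost everywhere. Thus $\theta$ is the indicator function of a minimal cut.\\
(b) Both $A \cap A'$ and $A \cup A'$ are cuts, and
\[
c(A \cap A') + c(A \cup A') = c(A) + c(A') - 2 \mu \big( (A \setminus A') \times (A' \setminus A) \big) .
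\]
By minimality the last term vanishes. Since $\kappa > 0$, one of $A \setminus A'$ and $A' \setminus A$ is null.

If $A' = gA$ with $g \in U$, then $A \cap B_i$ and $A' \cap B_i$ have the same volume whenever $g \in B_i$. So the inclusion is an equality. The case $g \in \bar U$ follows by applying an element $m \in M_\alpha$.\\
(c) Translation is continuous in $L^1_{\mathrm{loc}}(U)$, so part (b) applies to $A$ and $gA$ for all $g$ in some $B_i$. Averaging over $B_i$, we see that the indicator function of $A$ agrees almost everywhere with a locally constant function on $X \setminus \{\infty\}$. The same argument for $mA$ gives such a function on $X \setminus \{o\}$. The two functions coincide on the overlap.
\end{proof}

\subsection{The ultrametric inequality} \

\begin{thm}\label{thm:V1}
Axiom \textup{(V1)} holds.
\end{thm}
\begin{proof}
Let $\mc C$ be the set of open and closed minimal cuts that contain $o$ but not $\infty$. It is nonempty, because $L$ is doubly transitive on $X$. Its members are compact open subsets of $U$. By Proposition \ref{prop:cut}.b it is totally ordered by inclusion, and for $A \in \mc C$, $u \in U$ and $v \in \bar U$ we have
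\begin{equation}\label{eq:stab}
uA = A \iff u \in A, \qquad \qquad vA = A \iff v\infty \notin A .
\end{equation}
In particular every $A \in \mc C$ is a subgroup of $U$.

For $u \in U \setminus \{1\}$ put $\mc C_u = \{ A \in \mc C : u \in A \}$, and consider the permutation $\rho_u (A) = (m(u) A)^c$ of $\mc C$. We claim that
\begin{equation}\label{eq:swap}
\rho_u \text{ exchanges } \mc C_u \text{ and } \mc C \setminus \mc C_u .
\end{equation}
Write $m = m(u)$ and $u_1 = m u'' m^{-1} \in U$. Applying $m = u_1 u' u$ to $\infty$ gives $u' \infty = u_1^{-1}$. Together with \eqref{eq:pts} and \eqref{eq:stab}, this shows that any member of $\mc C$ is stabilized by exactly one element from each of the pairs $\{u,u'\}$, $\{u_1,u'\}$ and $\{u,u''\}$. Therefore
\begin{align*}
u \text{ stabilizes } \rho_u(A) & \iff u_1 \text{ stabilizes } \rho_u(A) \iff u'' \text{ stabilizes } A \\
& \iff u \text{ does not stabilize } A ,
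\end{align*}
which proves \eqref{eq:swap}.

Now let $u,w \in U \setminus \{1\}$ with $\phi_\alpha(w) \geq \phi_\alpha(u)$, and put $z = m(w) m(u)^{-1} \in Z$. Then $\rho_w = z \rho_u$. By \eqref{eq:phi} and Lemma \ref{lem:phi}.a, conjugation by $z$ adds $2(\phi_\alpha(w) - \phi_\alpha(u)) \geq 0$ to $\phi_\alpha$. So $z$ does not increase volumes, and therefore it maps every member of the chain $\mc C$ into itself. For $A \in \mc C_u$ we have $u \notin \rho_u(A)$, whence
\[
\rho_w(A) = z \rho_u(A) \subset \rho_u(A) \subset A .
\]
By \eqref{eq:swap} one of $\rho_w(A)$ and $A$ contains $w$, so $w \in A$. Thus $\mc C_u \subset \mc C_w$.

If $\phi_\alpha(w) > \phi_\alpha(u)$, this inclusion is strict. Otherwise \eqref{eq:swap} would give $z \mc C_u = \mc C_u$. But $z$ contracts $U$, so for any $A \in \mc C$ the set $z^j A$ contains $u$ when $j \ll 0$ and does not when $j \gg 0$. We conclude that
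\[
\phi_\alpha(w) \geq \phi_\alpha(u) \iff \mc C_w \supset \mc C_u .
\]
The members of $\mc C$ are groups, so $\mc C_{uw} \supset \mc C_u \cap \mc C_w$ whenever $uw \neq 1$. Hence $\phi_\alpha(uw) \geq \min \{ \phi_\alpha(u), \phi_\alpha(w) \}$. Inverses were dealt with in Lemma \ref{lem:phi}.a.
\end{proof}

\section{Valuated root data}

\begin{thm}\label{thm:val}
The family $\phi$ is a valuation of the root datum of $G$.
\end{thm}

Only (V3) remains to be shown. We use induction on $\dim \mc G - \dim \mc S$, for all local fields at once. So in the next two paragraphs we may assume the theorem for $\mc G$ over any finite separable extension of $F$ over which the rank is larger.

\subsection{Extensions that preserve the rank} \

\begin{lem}\label{lem:rank}
Let $q$ be the cardinality of the residue field of $F$, and let $\ell > (n+1)!$ be a prime. Assume that either
\begin{enumerate}[\textup{(}i\textup{)}]
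\item $\ell > q^n$ and $F'/F$ is unramified of degree $\ell$, or
\item $\ell$ divides $q-1$ and $F' = F(\varpi^{1/\ell})$.
\end{enumerate}
Then $\mc G$ has the same rank over $F'$ as over $F$.
\end{lem}
\begin{proof}
Suppose that the rank increases. By induction Theorem \ref{thm:BT} applies over $F'$. We mark objects over $F'$ with a prime. The extension is cyclic, and a generator $\sigma$ of its Galois group fixes a point of $\mc{BT}'$. We choose $\mc S'$ so that this point lies in its apartment. The elements of $G'$ that fix this point and act trivially on $V'_0$ form a $\sigma$-stable compact open subgroup $K \supset H'$.

Let $X'$ be the set of minimal pseudo-parabolic $F'$-subgroups. By Theorem \ref{thm:BT}.d, $K$ has at most $|W'|$ orbits on $X'$. Here $|W'| \leq n! < \ell$, because $W'$ faithfully permutes the weights of $\mc S'$ in $F'^n$.

Choose an open normal pro-$p$ subgroup $K_1 \subset K$ of $K \rtimes \langle \sigma \rangle$, and consider the finite set $Y = K_1 \backslash X'$. Suppose that a finite $\ell$-subgroup $\Gamma$ of $K \rtimes \langle \sigma \rangle$ stabilizes a $K_1$-orbit. That orbit is an inverse limit of finite $\Gamma$-sets whose cardinalities are powers of $p \neq \ell$. So it contains a fixed point of $\Gamma$.

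We claim that $\sigma$ has a fixed point in $Y$, and hence in $X'$.

In case (i), $K$ is conjugate to a subgroup of $GL_n(\mc O_{F'})$. The primes that divide $[K:K_1]$ therefore divide $p \prod_{i=1}^n (q^{\ell i} - 1)$. As $q^{\ell i} \equiv q^i \not\equiv 1 \bmod \ell$, all $K$-orbits in $Y$ have cardinality prime to $\ell$. There are fewer than $\ell$ of them, so $\sigma$ stabilizes each one and fixes a point in it.

In case (ii), let $\Gamma \subset K$ be the $\ell$-torsion subgroup of $S'$. Every root $\alpha$ is nontrivial on $\Gamma$, since $\alpha(\alpha^\vee(\zeta)) = \zeta^2$. Hence $\Gamma$ has exactly one fixed point in each Bruhat cell of $X'$. By the above, the number of its fixed points in $Y$ lies between 1 and $|W'|$. So $|Y|$ is prime to $\ell$, and the claim follows.

Thus some minimal pseudo-parabolic $F'$-subgroup is defined over $F$. Let $\mc T$ be a maximal $F$-torus in it. Over $F'$ it is isomorphic to a maximal torus of $\mc Z'$, so it contains a split torus of dimension $\dim \mc S'$. The lattice of $F'$-rational cocharacters of $\mc T$ has rank at most $n < \ell - 1$, so it has no automorphism of order $\ell$. Therefore all these cocharacters are defined over $F$. This gives $\dim \mc S \geq \dim \mc S'$, a contradiction.
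\end{proof}

Take an extension of type (i), and let $\ell_1$ be a prime divisor of $(q^\ell - 1)/(q-1)$. If $q \equiv 1 \bmod \ell_1$, then this quotient is congruent to $\ell$, so $\ell_1 = \ell > q$, which is absurd. Hence $q$ has order $\ell$ modulo $\ell_1$, and $\ell_1 > \ell$. We can therefore continue with an extension of type (ii) and degree $\ell_1$.

By repeating this we obtain a tower $F = F_0 \subset F_1 \subset \cdots$ of cyclic extensions of degrees prime to $p$. Over each of them $\mc S$ is a maximal split torus, and
\[
E = \bigcup\nolimits_i F_i \quad \text{has a dense value group.}
\]
The action of $N$ on $V$ extends to $\mc N(E) = N \mc Z(E)$. So \eqref{eq:phi} extends $\phi_\alpha$ to $\mc U_\alpha(E)$, and we obtain groups $H(E)$ and $U_{\alpha,r}(E)$. Theorem \ref{thm:V1} and the formulas of Lemma \ref{lem:phi} hold over every $F_i$, hence over $E$. By Lemma \ref{lem:phi}.b, $\phi_\alpha$ is $\mathrm{Gal}(F_{i+1}/F_i)$-invariant on $\mc U_\alpha(F_{i+1})$.

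For $P = \sum_j p_j t^j \in E[t]$ we have $|P(t)| = \max_j |p_j t^j|$ unless $|t|$ lies in a certain finite set. By density this yields Cauchy's inequality:
\begin{equation}\label{eq:cauchy}
|P(t)| \leq C \text{ for all } t \in E \text{ with } |t| < R \quad \Longrightarrow \quad |p_j| R^j \leq C \text{ for all } j.
\end{equation}

\subsection{Commutators} \

The next lemma rests on a familiar computation in rank one, compare \cite[\S 6.3]{BrTi1}. The point is that it does not need (V3).

\begin{lem}\label{lem:cell}
Let $D$ be the set of simple roots or a single positive root, and let $r \in \R$. Let $I^+$ be the group generated by the $U_{\alpha,r}(E)$ with $\alpha \in D$. Let $I^-$ be the group generated by the $U_{-\alpha,s}(E)$ with $\alpha \in D$ and $s > -r$. Then $I^- H(E) I^+$ is a group, and $|f| = 1$ on it.
\end{lem}
\begin{proof}
Let $u \in \mc U_\alpha(E)$ and $v \in \mc U_{-\alpha}(E)$ be nontrivial, with $\phi_\alpha(u) + \phi_{-\alpha}(v) > 0$. By (V5) and (V1), the element $w = u v'^{-1}$ has $\phi_\alpha(w) = -\phi_{-\alpha}(v)$. So $m(w)$ and $m(v)$ have the same wall, and $h = m(w) m(v)$ lies in $H(E)$. Now
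\[
uv = w \, m(v) v''^{-1} = w'^{-1} m(w) w''^{-1} m(v) v''^{-1} = v_1 h u_1 ,
\]
with $v_1 = w'^{-1}$ and $u_1 \in \mc U_\alpha(E)$. By (V5), $\phi_{-\alpha}(v_1) = \phi_{-\alpha}(v)$. The same computation for $v^{-1} u^{-1}$, with $-\alpha$ in place of $\alpha$, shows that $\phi_\alpha(u_1) = \phi_\alpha(u)$.

For distinct simple roots $\alpha,\beta$ the groups $\mc U_\alpha$ and $\mc U_{-\beta}$ commute. Further, $H(E)$ normalizes all the generating subgroups. Moving $u$ through a word in the generators of $I^-$, we find
\[
U_{\alpha,r}(E) \, I^- \subset I^- H(E) \, U_{\alpha,r}(E) \qquad \alpha \in D .
\]
So $I^- H(E) I^+$ is stable under left multiplication by each of its three factors, and it is a group. The last claim follows from \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val}]
Let $u \in U_{\alpha,r}$ and $v \in U_{\beta,s}$. Suppose first that $\beta \in \R_{>0} \alpha$. By \eqref{eq:law} the commutator is trivial unless $\beta = \alpha$. In that case it lies in $U_{2\alpha}$ and equals $[t \cdot u, t^{-1} \cdot v]$ for every $t \in E^\times$. By (V1),
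\[
\phi_\alpha([u,v]) \geq \min \{ r + \omega(t), s - \omega(t) \} .
\]
Letting $\omega(t)$ tend to $(s-r)/2$, we get $\phi_{2\alpha}([u,v]) \geq r+s$, as required.

From now on $\alpha$ and $\beta$ are linearly independent. For each simple root $\delta$ pick $u_\delta \in U_{-\delta} \setminus \{1\}$, and move the origin of $V$ so that all $\phi_{-\delta}(u_\delta)$ are zero. Let $K$ be the group generated by the $U_{\pm\delta,0}(E)$ with $\delta$ simple. It contains the elements $m_\delta = m(u_\delta)$. These fix the origin, so conjugation by them preserves $\phi$, and their images generate $W$. In particular $K$ contains $U_{\gamma,0}(E)$ for all $\gamma \in \Phi$. We claim that
\begin{equation}\label{eq:bound}
|f| \leq 1 \quad \text{on } K .
\end{equation}
Write $g \in K$ as a product $g_1 \cdots g_k$ of generators, and put $P(t) = f \big( (t \cdot g_1) \cdots (t \cdot g_k) \big)$. By Lemma \ref{lem:cell}, $|P(t)| = 1$ for $|t| < 1$. So $|f(g)| = |P(1)| \leq 1$ by \eqref{eq:cauchy}.

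Consider the roots $i\alpha + j\beta$ with $i,j \in \Z_{>0}$. Keep the shortest one on each ray, and list these as $\gamma_1,\dots,\gamma_k$ by increasing $j/i$. By \cite[6.1.1 and 6.1.6]{BrTi1},
\begin{equation}\label{eq:comm}
[u,v] = w_1 \cdots w_k \quad \text{with } w_l \in U_{\gamma_l} .
\end{equation}
Choose $a \in \mc S(E)$ with $\omega(\alpha(a)) \geq -r$ and $\omega(\beta(a)) \geq -s$, and put $y_l = a w_l a^{-1}$. Then $y_1 \cdots y_k \in K$. We show that $\phi_{\gamma_l}(y_l) \geq 0$ for all $l$.

The roots $\gamma_1,\dots,\gamma_{k-1}$ lie on one side of the line $\R \gamma_k$ in the plane $\R\alpha + \R\beta$. So there is a Weyl chamber on which all $\gamma_l$ are negative and which has $\ker \gamma_k$ as a wall. Conjugating by a product of the $m_\delta$, we may assume that all $\gamma_l$ lie in $-\Phi^+$ and that $\gamma_k$ is a multiple of a simple root $\delta$. Then $m_\delta^{-1} y_l m_\delta \in \mc U^-(E)$ for $l < k$. By \eqref{eq:f} and \eqref{eq:bound},
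\[
|f(m_\delta^{-1} y_k)| = |f(m_\delta^{-1} y_1 \cdots y_k)| \leq 1 .
\]
Lemma \ref{lem:phi}.b and (V4) give $\phi_{\gamma_k}(y_k) \geq 0$. Hence $y_k \in K$, and we can repeat the argument with $y_1 \cdots y_{k-1}$.

We have shown that $\phi_{\gamma_l}(w_l) \geq -\omega(\gamma_l(a))$. By density we can let $\omega(\alpha(a))$ and $\omega(\beta(a))$ tend to $-r$ and $-s$. For $\gamma_l = i\alpha + j\beta$ this gives $\phi_{\gamma_l}(w_l) \geq ir + js$. In view of \eqref{eq:comm}, (V3) holds.
\end{proof}

\subsection{The prolongation} \

We recall two families of subgroups of $H$ from \cite[6.4.13--6.4.14]{BrTi1}. The group $H_{(k)}$ consists of the $h \in H$ with
\[
[h,U_{\alpha,r}] \subset U_{\alpha,r+k} U_{2\alpha,2r+k} \qquad \text{for all } \alpha \in \Phi, \, r \in \R .
\]
For $k > 0$, every element of
\begin{equation}\label{eq:gen}
\langle U_{\alpha,r}, \, U_{-\alpha,k-r}, \, U_{-2\alpha,k-2r} \rangle \qquad \alpha \in \Phi, \, r \in \R
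\end{equation}
lies in $U_{-\alpha} h U_\alpha$ for a unique $h \in H$ (Lemma \ref{lem:cell}), called its $H$-component. About $H_{[k]}$ we only need to know that, for $k>0$, it is generated by certain such $H$-components. A prolongation of $\phi$ is given by a filtration of $H$ with the properties (a)--(c) below; see \cite[6.4.38]{BrTi1} and \cite[\S I.2]{ScSt}.

\begin{thm}\label{thm:prol}
There is a decreasing family $(H_k)_{k \in \R}$ of compact open subgroups of $Z$, all normal in $N$, such that:
\enuma{
\item $H_k = H$ for $k \leq 0$;
\item $[H_k,H_l] \subset H_{k+l}$ for $k,l \geq 0$;
\item $H_{[k]} \subset H_k \subset H_{(k)}$ for all $k$.
}
\end{thm}

First we check that the groups $U_{\alpha,r}(E)$ are polydiscs in coordinates defined over $F$. This is the usual averaging argument for extensions of degree prime to $p$.

\begin{lem}\label{lem:coord}
Let $\alpha \in \Phi$. There are elements $u_i \in U_\alpha$ and $w_j \in U_{2\alpha}$, and homogeneous polynomials $\xi_i, \eta_j \in F[\mc U_\alpha]$ of degrees 1 and 2, such that
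\[
u = \prod\nolimits_i \big( \xi_i(u) \cdot u_i \big) \prod\nolimits_j \big( \eta_j(u) \cdot w_j \big) \qquad u \in \mc U_\alpha(E) .
\]
Here $w_j$ is dilated as an element of $\mc U_{2\alpha}$. Moreover $u \in U_{\alpha,r}(E)$ if and only if every factor lies in $U_{\alpha,r}(E)$.
\end{lem}
\begin{proof}
The function $\phi_{2\alpha}$ is an additive norm on the vector space $\mc U_{2\alpha}(E)$. On the quotient $\mc U_\alpha(E) / \mc U_{2\alpha}(E)$ we put $\bar\phi(x) = \sup_y \phi_\alpha(x,y)$.

Let $x \neq 0$ be rational over $F_l$, let $y$ be rational over $F_{l+1}$, and put $r = \phi_\alpha(x,y)$. Then $(0,\sigma y - y) \in U_{2\alpha,2r}(E)$ for all $\sigma \in \mathrm{Gal}(F_{l+1}/F_l)$. Since $[F_{l+1}:F_l]$ is a unit, the Galois average $\tilde y$ of $y$ satisfies $\phi_\alpha(x,\tilde y) \geq r$. So $\bar\phi(x)$ can be computed over $F_l$, where the supremum is finite and attained (Lemma \ref{lem:phi}.c). Thus $\bar\phi$ is also an additive norm, invariant under the Galois group at each step of the tower.

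Every norm on a finite dimensional $F$-vector space has an orthogonal basis $(e_i)$ \cite[\S II.1]{Wei}. For $\bar\phi$ such a basis stays orthogonal over $E$. Indeed, assume that it is orthogonal over $F_l$, and let $x = \sum_i t_i e_i$ with $t_i \in F_{l+1}$. If $t_i \neq 0$, the Galois average $\tilde x$ of $t_i^{-1} x$ has $e_i$-coordinate 1. Hence
\[
\bar\phi(e_i) \geq \bar\phi(\tilde x) \geq \bar\phi(x) - \omega(t_i) ,
\]
which is orthogonality over $F_{l+1}$. The same argument applies to $\phi_{2\alpha}$.

Let $(w_j)$ be an orthogonal basis of $U_{2\alpha}$, and lift each $e_i$ to $u_i \in U_\alpha$ with $\phi_\alpha(u_i) = \bar\phi(e_i)$. By \eqref{eq:law} the formula in the lemma defines polynomials $\xi_i,\eta_j$ of the stated degrees. If $\phi_\alpha(u) \geq r$, then all $\xi_i(u) \cdot u_i$ lie in $U_{\alpha,r}(E)$, by the orthogonality of the $e_i$. By (V1) so does the second product, and by the orthogonality of the $w_j$ so does each of its factors. The converse is (V1).
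\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prol}]
For $\beta \in \Phi$ let $R_\beta \subset F[\mc U_\beta]$ be the finite dimensional space of polynomials of degree at most 2. By Lemma \ref{lem:coord}, each $s \in \R$ gives a norm
\[
\norm{\psi}_s = \sup \{ |\psi(u)| : u \in U_{\beta,s}(E) \}
\]
on $R_\beta$. Through conjugation, $H$ acts isometrically on all these normed spaces. We define a congruence filtration by
\[
H_k = \big\{ h \in H : h - 1 \text{ has operator norm} \leq e^{-k} \text{ on every } (R_\beta, \norm{\cdot}_s) \big\} .
\]
These sets are groups, they decrease, and they satisfy (a). Property (b) follows from the operator identity $gh - hg = (g-1)(h-1) - (h-1)(g-1)$. As $N$ permutes the normed spaces, it normalizes $H_k$. Conjugation by $S$ shows that only $s$ in a bounded interval need be considered. For those $s$ the norms are uniformly equivalent, so $H_k$ is open. It remains to prove (c), for $k > 0$.

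Let $h \in H_k$ and $u \in U_{\beta,s}$. Right translation by $u^{-1}$ is an isometry of $(R_\beta,\norm{\cdot}_s)$. So for $\psi \in R_\beta$ with $\psi(1) = 0$,
\[
|\psi([h,u])| = \big| \psi \big( (h u h^{-1}) u^{-1} \big) - \psi(u u^{-1}) \big| \leq e^{-k} \norm{\psi}_s .
\]
We apply this to the coordinates from Lemma \ref{lem:coord}, for which
\[
\norm{\xi_i}_s \leq e^{\phi_\beta(u_i) - s} \quad \text{and} \quad \norm{\eta_j}_s \leq e^{\phi_{2\beta}(w_j) - 2s} .
\]
It follows that $[h,u] \in U_{\beta,s+k} U_{2\beta,2s+k}$. Thus $H_k \subset H_{(k)}$.

Finally, let $h$ be the $H$-component of an element $g$ of \eqref{eq:gen}. Choose $\Phi^+$, and with it $f$, so that $\alpha$ is positive. Write $g$ as a word in the three generating groups. Keep the letters from $U_{\alpha,r}$, and dilate each of the other letters by $t$, in $\mc U_{-\alpha}$ and $\mc U_{-2\alpha}$ respectively. This gives a polynomial curve $g(t)$ with $g(1) = g$ and $g(0) \in U_\alpha$.

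For $t \in E$ with $|t| < e^k$, the dilated letters have $\phi_{-\alpha} > -r$. By Lemma \ref{lem:cell}, $|f(g(t))| = 1$ and the $\mc Z$-component $h(t)$ of $g(t)$ lies in $H(E)$. This component is the block diagonal factor in the Gauss decomposition, which depends regularly on a point of $\{f \neq 0\}$. So for $\psi \in R_\beta$ and $u \in U_{\beta,s}(E)$ we can write
\[
\psi \big( h(t) u h(t)^{-1} \big) - \psi(u) = P(t) \, f(g(t))^{-j} \quad \text{with } P \in E[t], \; j \geq 0 .
\]
Then $P(0) = 0$, and $|P(t)| \leq \norm{\psi}_s$ for $|t| < e^k$. By \eqref{eq:cauchy}, $|P(1)| \leq e^{-k} \norm{\psi}_s$. This says that $h = h(1) \in H_k$, so $H_{[k]} \subset H_k$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Applications}

Let $x \in V$ be special, that is, suppose that it lies on a wall in every root direction. Then $N = N_x Z$. Write
\[
Z^+ = \{ z \in Z : \alpha(\nu(z)) \leq 0 \text{ for all } \alpha \in \Phi^+ \} .
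\]
For $\lambda \in X_*(\mc S)$ we denote the associated pseudo-parabolic subgroup of $G$ by $Z(\lambda) \ltimes U(\lambda)$.

\subsection{Decompositions} \

\begin{thm}\label{thm:dec}
\enuma{
\item $\mc B$ is a universal space for proper actions of $G$.
\item $G_x$ is a maximal compact subgroup, and $G = P G_x$ for every pseudo-parabolic $F$-subgroup $\mc P$.
\item $G = G_x Z^+ G_x$, and $\nu$ induces a bijection from $G_x \backslash G / G_x$ to the finitely generated monoid $\nu(Z^+)$.
\item $G_x$ has arbitrarily small open normal subgroups $K$ such that multiplication
\[
(K \cap U(\lambda)) \times (K \cap Z(\lambda)) \times (K \cap U(-\lambda)) \to K
\]
is bijective for all $\lambda \in X_*(\mc S)$, and such that $z^{\pm 1} (K \cap U^\pm) z^{\mp 1} \subset K$ for all $z \in Z^+$.
}
\end{thm}

In \cite[Theorem 5]{Sol} it is also stated that the representatives in part (c) can be chosen to form a semigroup in $Z$. We neither claim nor need that.

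\begin{proof}
(a) Give $V_0$ a $G$-invariant cubical structure. Then $G$ acts polysimplicially on $\mc B$ with compact open stabilizers, so it acts properly. Compact subgroups have finite orbits and hence fixed points. Geodesics provide an equivariant homotopy between the two projections $\mc B \times \mc B \to \mc B$. Now apply \cite[Proposition 1.8]{BCH}.\\
(b) Theorem \ref{thm:BT}.d gives $G = G_x Z U^+$. So $P$ contains a $G_x$-conjugate of $Z U^+$, and $G = P G_x$. The same theorem gives $\mc B = G_x \cdot V$. Hence the fixed points of $G_x$ lie in $V^{N_x} = x + V_0$, and they all have stabilizer $G_x$. Any compact subgroup containing $G_x$ fixes one of them.\\
(c) We have $G = G_x N G_x = G_x Z^+ G_x$ and $H \subset G_x$. If $z_1,z_2 \in Z^+$ lie in the same double coset, then an element of $G_x$ maps $x + \nu(z_1)$ to $x + \nu(z_2)$. By Theorem \ref{thm:BT}.b, and since $G_x$ acts trivially on $V_0$, the vectors $\nu(z_1)$ and $\nu(z_2)$ are $W$-conjugate. So they are equal. Finite generation is Gordan's lemma.\\
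(d) For $k > 0$ let $U_k^\pm$ be the product, in any order, of the groups $U_{\alpha,k-\alpha(x)} U_{2\alpha,k-2\alpha(x)}$ over the nondivisible $\alpha \in \pm\Phi^+$. Because $\phi$ is prolonged, $U_k^+ H_k U_k^-$ is a normal subgroup of $G_x$ that does not depend on $\Phi^+$ \cite[6.4.9 and 6.4.42--6.4.48]{BrTi1}. Given an open normal subgroup $J$ of $G_x$, take $k$ so large that $U_k^\pm \subset J$. Then
\[
K = J \cap U_k^+ H_k U_k^- = U_k^+ (J \cap H_k) U_k^-
\]
is open and normal in $G_x$. The decomposition for $\lambda$ follows by using a positive system for which $\lambda$ is dominant. The last claim follows from Lemma \ref{lem:phi}.a.
\end{proof}

\subsection{Uniform admissibility} \

The argument below combines those of Jacquet, Bernstein \cite{Ber} and Godement.

\begin{thm}\label{thm:adm}
For every compact open subgroup $K \subset G$ there is a number $N(G,K)$ such that $\dim \pi^K \leq N(G,K)$ whenever $\pi$ is an irreducible smooth, or a topologically irreducible unitary, complex representation of $G$. In particular $G$ has type I.
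\end{thm}
\begin{proof}
We may shrink $K$, so we take it as in Theorem \ref{thm:dec}.d. Let $\mc H$ be the Hecke algebra of $(G,K)$, with unit $e_K$, and put $T_g = e_K g e_K$. We have $T_g T_h = T_{gh}$ if $g$ or $h$ lies in $G_x$. The same holds for $g \in S \cap Z^+$ and $h \in Z^+$, for then $g K h \subset K g h K$.

Let $\lambda_1,\dots,\lambda_l$ (with $l \geq 1$) generate the monoid of dominant cocharacters, and put $s_i = \lambda_i(\varpi)$. The $T_{s_i}$ generate a commutative unital algebra $\mc A$. Finitely many translates, by elements of $\nu(Z^+)$, of the monoid generated by the $\nu(s_i)$ cover $\nu(Z^+)$. So Theorem \ref{thm:dec}.c gives
\begin{equation}\label{eq:hecke}
\mc H = \sum\nolimits_{j=1}^M a_j \, \mc A \, b_j \quad \text{for some } M \text{ and some } a_j, b_j \in \mc H .
\end{equation}

Let $\pi$ be irreducible and smooth. We show by induction on $\dim \mc G$ that it is admissible. Suppose that the Jacquet module $\pi_{U(\lambda)}$ is nonzero for some noncentral $\lambda$. By Theorem \ref{thm:dec}.b it is finitely generated over $Z(\lambda)$. So it has an irreducible quotient $\tau$, which is admissible by induction. Then $\pi$ embeds in the representation induced from $\tau$, and that is admissible because $G / Z(\lambda) U(\lambda)$ is compact.

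Suppose instead that all these Jacquet modules vanish. The groups $s_i^{-j} (K \cap U(\lambda_i)) s_i^j$ increase to $U(\lambda_i)$. So for noncentral $\lambda_i$, any given vector is killed by $T_{s_i}^j = T_{s_i^j}$ when $j$ is large. For central $\lambda_i$, the operator $T_{s_i}$ is a scalar by Schur's lemma. Thus $\mc A$ acts locally finitely on $\pi^K$, which is a simple $\mc H$-module or zero. By \eqref{eq:hecke} it has finite dimension.

Put $d = \dim \pi^K$. By Kazhdan's lemma (see \cite{Ber}), a commutative subalgebra of $M_d(\C)$ with $l$ generators has dimension at most $d^{2-\epsilon}$, where $\epsilon = 2^{1-l}$. Burnside's theorem and \eqref{eq:hecke} give $d^2 \leq M d^{2-\epsilon}$. So $d \leq N(G,K) := M^{1/\epsilon}$.

Every simple $\mc H$-module has the form $\pi^K$. The Jacobson radical of $\mc H$ is nil, since $\mc H$ has countable dimension. It is then zero, because $a^* a$ is not nilpotent for $a \neq 0$. By the Amitsur--Levitzki theorem, $\mc H$ satisfies the standard identity of degree $2N(G,K)$. If $\pi$ is unitary and topologically irreducible, the image of $\mc H$ is weakly dense in the algebra of bounded operators on $\pi^K$. That algebra therefore satisfies the same multilinear identity, which forces $\dim \pi^K \leq N(G,K)$.

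Consequently $C^*(G)$ acts by compact operators in every irreducible unitary representation. So $G$ has type I \cite[5.5.2]{Dix}.
\end{proof}

\begin{thebibliography}{CCMT}

\bibitem[BCH]{BCH} P. Baum, A. Connes, N. Higson, ``Classifying space for proper actions and K-theory of group $C^*$-algebras'', Contemp. Math. {\bf 167} (1994), 240--291

\bibitem[Ber]{Ber} J. Bernstein, ``All reductive $p$-adic groups are tame'', Funct. Anal. Appl. {\bf 8} (1974), 91--93

\bibitem[BeZe]{BeZe} J. Bernstein, A. Zelevinsky, ``Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field'', Russian Math. Surveys {\bf 31.3} (1976), 1--68

\bibitem[BrTi1]{BrTi1} F. Bruhat, J. Tits, ``Groupes r\'eductifs sur un corps local I'', Publ. Math. IH\'ES {\bf 41} (1972), 5--251

\bibitem[BrTi2]{BrTi2} F. Bruhat, J. Tits, ``Groupes r\'eductifs sur un corps local II'', Publ. Math. IH\'ES {\bf 60} (1984), 5--184

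\bibitem[CCMT]{CCMT} P.-E. Caprace, Y. Cornulier, N. Monod, R. Tessera, ``Amenable hyperbolic groups'', J. Eur. Math. Soc. {\bf 17} (2015), 2903--2947

\bibitem[CaDr]{CaDr} M. Carette, D. Dreesen, ``Locally compact convergence groups and $n$-transitive actions'', arXiv:1212.4021

\bibitem[Con]{Con} B. Conrad, ``Finiteness theorems for algebraic groups over function fields'', Compos. Math. {\bf 148} (2012), 555--639

\bibitem[CGP]{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, second edition, Cambridge University Press, 2015

\bibitem[Dix]{Dix} J. Dixmier, \emph{Les $C^*$-alg\`ebres et leurs repr\'esentations}, Gauthier-Villars, 1969

\bibitem[Dun]{Dun} M.J. Dunwoody, ``Cutting up graphs'', Combinatorica {\bf 2} (1982), 15--23

\bibitem[Kr\"o]{Kro} B. Kr\"on, ``Cutting up graphs revisited -- a short proof of Stallings' structure theorem'', arXiv:1003.1096

\bibitem[Lou]{Lou} J. Louren\c{c}o, ``Th\'eorie de Bruhat--Tits pour les groupes quasi-r\'eductifs'', arXiv:2001.05362

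\bibitem[Oes]{Oes} J. Oesterl\'e, ``Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$'', Invent. Math. {\bf 78} (1984), 13--88

\bibitem[Pra1]{Pra1} G. Prasad, ``Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits'', Bull. Soc. Math. France {\bf 110} (1982), 197--202

\bibitem[Pra2]{Pra2} G. Prasad, ``A new approach to unramified descent in Bruhat--Tits theory'', arXiv:1611.07430

\bibitem[ScSt]{ScSt} P. Schneider, U. Stuhler, ``Representation theory and sheaves on the Bruhat--Tits building'', Publ. Math. IH\'ES {\bf 85} (1997), 97--191

\bibitem[Ser]{Ser} J.-P. Serre, ``Classification des vari\'et\'es analytiques $p$-adiques compactes'', Topology {\bf 3} (1965), 409--412

\bibitem[Sol]{Sol} M. Solleveld, ``Pseudo-reductive and quasi-reductive groups over non-archimedean local fields'', arXiv:1706.07644

\bibitem[Tit]{Tit} J. Tits, ``Reductive groups over local fields'', Proc. Sympos. Pure Math. {\bf 33.1} (1979), 29--69

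\bibitem[Wei]{Wei} A. Weil, \emph{Basic number theory}, Springer, 1967

\bibitem[Yu]{Yu} J.-K. Yu, ``Smooth models associated to concave functions in Bruhat--Tits theory'', Panoramas et Synth\`eses {\bf 47} (2015), 227--258

\end{thebibliography}
\end{document}
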